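\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usetikzlibrary{automata,positioning}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\NL}{\mathsf{NLOGSPACE}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\eps}{\varepsilon}
\newcommand{\run}[1]{\xrightarrow{\,#1\,}}

\title{Monadic Decomposability of Regular Relations\\ by Finite Pumping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A relation on words is monadic decomposable, or recognizable, if it is a finite
union of products of regular languages. Barcel\'o, Hong, Le, Lin and Niskanen
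proved that testing a regular relation for this property is $\NL$-complete when
the relation is given by a DFA, and $\PSPACE$-complete when it is given by an
NFA. Their proof and its later simplification both bring an infinite family of
words and runs into a normal form. We give a proof that looks at one word and one
run: take a long word that is shortest in its equivalence class, delete a factor
chosen by the pigeonhole principle, and pump. The proof is self-contained, treats
all arities at once, and obtains both lower bounds from one reduction.
\end{abstract}

\section{Introduction}

Some relations on words can be tested by reading each component separately and
then combining a bounded amount of information. The relation ``$u$ and $v$ have
the same length modulo~$2$'' is of this kind, whereas ``$u$ and $v$ have the same
length'' is not. Relations of the first kind are called \emph{monadic
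decomposable}. They are useful because a constraint on several variables can then
be replaced by regular constraints on single variables, a step exploited in
satisfiability modulo theories and in string solving \cite{VBNB17,CHLRW19}. Both
examples are \emph{regular relations}: a finite automaton recognizes them by
reading all components in lockstep. This paper is about deciding, from such an
automaton, whether the relation is monadic decomposable.

The question has a long history. It is undecidable for the larger class of
rational relations \cite{FR68}. For binary deterministic rational relations it is
decidable by the regularity tests of Stearns \cite{Stearns} and Valiant
\cite{Valiant}. For regular relations of any arity, decidability follows from
work of Libkin \cite{Libkin} and of Carton, Choffrut and Grigorieff \cite{CCG06},
and L\"oding and Spinrath \cite{LS19} obtained exponential time in the binary
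case. Barcel\'o, Hong, Le, Lin and Niskanen \cite{BHLLN19} determined the exact
complexity. They start from infinitely many pairwise inequivalent words, apply
K\"onig's lemma, and then apply the infinite Ramsey theorem to a colouring by
quintuples over a transition monoid.

The simplest earlier proof that we know of is due to Bergstr\"a{\ss}er, Ganardi,
Lin and Zetzsche \cite{BGLZ22}, who dispense with the transition monoid. They thin
out the infinite family of words to a \emph{comb}, arrange the accepting runs on
all pairs into a \emph{comb of combs}, merge these runs, and encode the outcome as
a run of a B\"uchi automaton. Bergstr\"a{\ss}er and Ganardi \cite{BG23} later
extended the complexity bounds to infinite words.

\paragraph*{Contributions}
We give a new proof of the main theorem of \cite{BHLLN19}. The arity is part of
the input.

\begin{theorem}[\cite{BHLLN19}]\label{thm:main}
Monadic decomposability of regular relations is $\NL$-complete for relations
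given by DFAs and $\PSPACE$-complete for relations given by NFAs. Both lower
bounds hold for binary relations.
\end{theorem}

The lower bounds are Lemma~\ref{lem:lower} in Section~\ref{sec:hardness}, and the
upper bounds are Lemma~\ref{lem:upper} in Section~\ref{sec:general}. As in earlier
work, the task is to decide whether certain equivalence relations have infinite
index. What is new is the proof of Lemma~\ref{lem:pattern} in
Section~\ref{sec:index}, which replaces the analysis of infinite families by the
following observation. If the index is infinite, some very long word $w$ is
shortest in its class. Then $w$ is inequivalent to $xz$ for \emph{every}
factorization $w=xyz$ with $y\neq\eps$, so we are free to choose a convenient
one. The pigeonhole principle provides a factorization for which the run
witnessing inequivalence can be pumped on both sides of $y$. We need no Ramsey
theorem, K\"onig's lemma, combs, merging of runs or automata on infinite words.

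The surrounding ideas are known. The criterion of finite index, and the use of
minimal representatives to test it, come from \cite{CCG06}. We use the criterion
in the one-coordinate form of \cite{BG23}, where it is derived from \cite{CKL01}.
The idea of searching for a pattern in an automaton for \emph{in}equivalence is
from \cite{BHLLN19}, and our pattern is a reduced form of the one there. That
paper also proves $\PSPACE$-hardness by a reduction from universality. Deleting
factors from long words in order to bound an index goes back to
\cite{Stearns,Valiant}. Patterns for non-recognizability of other classes of
relations are studied in \cite{CCG06,BG23}, and two loops joined by a path are
familiar from the criterion for unbounded ambiguity \cite{WS91}.

\section{Preliminaries}\label{sec:prelim}

Let $\Sigma$ be a finite alphabet, and let $\Sigma_\bot=\Sigma\cup\{\bot\}$ with
$\bot\notin\Sigma$. A word over $\Sigma_\bot^n$ consists of $n$ \emph{tracks} of
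equal length. The \emph{convolution} $w_1\otimes\dots\otimes w_n$ of words over
$\Sigma$ has length $\max_i|w_i|$, and its $i$-th track lies in $w_i\bot^*$. For a
tuple $\bar w$ of words or letters, $\bar w[k:=u]$ is $\bar w$ with its $k$-th
entry replaced by $u$. We write $p\run{\alpha}q$ if an automaton has a run on
$\alpha$ from $p$ to $q$. A set in place of $p$ or $q$ stands for some member of
that set.

\begin{definition}
A relation $R\subseteq(\Sigma^*)^n$ is \emph{regular} if
$\{w_1\otimes\dots\otimes w_n\mid\bar w\in R\}$ is the language of a finite
automaton $\A$. We then say that $R$ is \emph{given by} $\A$. The relation is
\emph{monadic decomposable} if it is a finite union of products
$X_1\times\dots\times X_n$ of regular languages.
\end{definition}

Input automata are given by explicit lists of states and transitions, together
with $\Sigma$, and DFAs may be partial. From complexity theory we use only the
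following facts: $\NL$ is closed under complement \cite{Imm88,Sze88};
nondeterministic polynomial space equals $\PSPACE$ \cite{Savitch}; and, under
logspace reductions, directed reachability is $\NL$-hard \cite{Jones} and NFA
universality is $\PSPACE$-hard \cite{MS72}.

Fix a relation $R\subseteq(\Sigma^*)^n$ given by $\A$. For $1\le k\le n$, define
an equivalence relation on $\Sigma^*$ by
\[
 u\sim_k v \quad\text{iff}\quad
 \bigl(\bar w[k:=u]\in R\Leftrightarrow\bar w[k:=v]\in R\bigr)
 \text{ for all }\bar w\in(\Sigma^*)^n .
\]
An \emph{automaton for} $\not\sim$ is an NFA over $\Sigma_\bot^2$, possibly with
several initial states, that accepts $u\otimes v$ iff $u\not\sim v$. Its behaviour
on words that are not convolutions does not matter.

We spell out the usual product construction of an automaton $\B_k$ for
$\not\sim_k$. First we let $\A$ tolerate extra padding. Delete its transitions
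labelled $(\bot,\dots,\bot)$, which no accepting run uses. Then add a new final
state, entered on that letter from every final state, including itself. This
preserves determinism. From now on, $\A$ accepts exactly the words whose tracks
lie in $w_1\bot^*,\dots,w_n\bot^*$ for some $\bar w\in R$.

Write $T\cdot\bar c$ for the set of $\bar c$-successors of a set $T$ of states of
$\A$. Let $\Cc$ be the automaton whose states are the pairs $(s,T)$ of a state and
a set of states of $\A$, with $|T|\le1$ if $\A$ is a DFA. It starts in
$(s_0,\{s_0\})$, where $s_0$ is the initial state of $\A$. Its transitions are
\begin{equation}\label{eq:step}
 (s,T)\run{(c_k,b)}\bigl(s',\,T\cdot\bar c[k:=b]\bigr)
 \qquad\text{for each transition $s\run{\bar c}s'$ of $\A$ and each
 $b\in\Sigma_\bot$.}
\end{equation}
A state of $\Cc$ is final if some word in $(\bot,\bot)^*$ leads from it to a pair
$(s,T)$ such that $s$ is final in $\A$ and no member of $T$ is. Thus $\Cc$ accepts
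$u\otimes v$ iff $\A$ accepts the first and rejects the second of two equally long
words that agree outside track $k$ and whose $k$-th tracks lie in $u\bot^*$ and
$v\bot^*$, respectively. This says precisely that $\bar w[k:=u]\in R$ and
$\bar w[k:=v]\notin R$ for some $\bar w$. We take $\B_k$ to be the disjoint union
of $\Cc$ and a copy of $\Cc$ with its two tracks exchanged.

\begin{lemma}[cf.\ \cite{CCG06,BG23}]\label{lem:index}
The regular relation $R$ is monadic decomposable iff each of
$\sim_1,\dots,\sim_n$ has finite index.
\end{lemma}

\begin{proof}
If $R=\bigcup_{i=1}^rX_{i,1}\times\dots\times X_{i,n}$, then words that belong to
the same sets among $X_{1,k},\dots,X_{r,k}$ are $\sim_k$-equivalent. So $\sim_k$
has at most $2^r$ classes.

Conversely, if $\bar w\in R$ and $v_k\sim_kw_k$ for all $k$, then $\bar v\in R$,
as one sees by changing one coordinate at a time. Hence $R$ is a union of products
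of classes, and there are finitely many such products. Each class is regular: the
complement of the $\sim_k$-class of $v$ is accepted by an NFA that, on input $u$,
simulates $\B_k$ on $u\otimes v$ with $v$ stored in its finite control.
\end{proof}

\section{Hardness of deciding monadic decomposability}\label{sec:hardness}

Both lower bounds follow from one reduction, because it preserves determinism.

\begin{lemma}\label{lem:lower}
Monadic decomposability of binary regular relations is $\NL$-hard for DFAs and
$\PSPACE$-hard for NFAs.
\end{lemma}

\begin{proof}
We reduce from universality, which is $\PSPACE$-hard for NFAs and $\NL$-hard for
DFAs. (For the latter, view a directed graph as a DFA in which the letter $v$
leads to the vertex $v$ if there is an edge to it, and otherwise has no effect.
With $s$ initial and all vertices but $t$ final, this DFA is universal iff $t$ is
unreachable from $s$.)

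Let $\M$ accept $L\subseteq\Sigma^*$. By adding a rejecting sink, assume that $\M$
has a run on every word. Take a new letter $\#$ and put
\[
 R=\{(u\#^i,\#^j)\mid u\in\Sigma^*,\ i,j\ge0,\text{ and }
      (u\in L\text{ or }j>|u|+i)\}.
\]
An automaton for $R$ runs $\M$ on the $\Sigma$-letters of the first track. In
parallel, a DFA with a constant number of states checks that the input is the
convolution of a pair in $\Sigma^*\#^*\times\#^*$, and records whether the first
track contains $\bot$. The product accepts if the check succeeds and either $\M$
accepts or $\bot$ was recorded. It is computable in logarithmic space, and it is
deterministic if $\M$ is.

If $L=\Sigma^*$, then $R=\Sigma^*\#^*\times\#^*$ is monadic decomposable. If
$u\notin L$, then for all $i<i'$ the pair $(u\#^i,\#^{|u|+i'})$ is in $R$ and the
pair $(u\#^{i'},\#^{|u|+i'})$ is not. So $\sim_1$ has infinite index, and $R$ is
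not monadic decomposable by Lemma~\ref{lem:index}.
\end{proof}

\section{Characterizing regular equivalence relations of infinite index}
\label{sec:index}

The next lemma is the core of the proof. Its pattern is drawn in
Figure~\ref{fig:pattern}.

\begin{lemma}\label{lem:pattern}
Let $\sim$ be an equivalence relation on $\Sigma^*$, and let $\B$ be an automaton
for $\not\sim$ with states $Q$, initial states $I$ and final states $F$. Then
$\sim$ has infinite index iff there are $p,q\in Q$ and $x,y,z\in\Sigma^*$ with
$|z|\le|y|$ such that
\begin{equation}\label{eq:pattern}
 I\run{x\otimes x}p\run{y\otimes y}p\run{y\otimes z}q
  \run{y\otimes\eps}q\run{z\otimes\eps}F .
\end{equation}
\end{lemma}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,node distance=2cm,
  every state/.style={minimum size=7mm,inner sep=1pt}]
\node (I) {$I$};
\node[state] (p) [right=of I] {$p$};
\node[state] (q) [right=of p] {$q$};
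\node (F) [right=of q] {$F$};
\path[->] (I) edge node[above] {$x\otimes x$} (p)
          (p) edge[loop above] node {$y\otimes y$} (p)
          (p) edge node[above] {$y\otimes z$} (q)
          (q) edge[loop above] node {$y\otimes\eps$} (q)
          (q) edge node[above] {$z\otimes\eps$} (F);
\end{tikzpicture}
\caption{The runs in \eqref{eq:pattern}.}\label{fig:pattern}
\end{figure}

\begin{proof}
Suppose that \eqref{eq:pattern} holds. Since $|z|\le|y|$, for all $j>i\ge0$ we
have
\[
 xy^jz\otimes xy^iz=
 (x\otimes x)(y\otimes y)^i(y\otimes z)(y\otimes\eps)^{j-i-1}(z\otimes\eps),
\]
and $\B$ accepts this word. So the words $xy^iz$ are pairwise inequivalent.

Conversely, suppose that $\sim$ has infinite index. For a word $u$, let
\[
 P(u)=\{r\in Q\mid I\run{u\otimes u}r\}
 \qquad\text{and}\qquad
 S(u)=\{r\in Q\mid r\run{u\otimes\eps}F\}.
\]

\emph{Deleting a factor.} Put $K=4^{|Q|}$. Only finitely many classes contain a
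word of length below $2^K$, so some word $w$ with $|w|\ge2^K$ is a shortest member
of its class. Among the $K+1$ factorizations $w=uv$ with
$|v|\in\{1,2,4,\dots,2^K\}$, two have the same pair $(P(u),S(v))$. Cutting $w$ at
both places gives $w=xyz$ with
\[
 |y|\ge|z|\ge1,\qquad P(xy)=P(x),\qquad S(yz)=S(z).
\]
As $xz$ is shorter than $w$, we have $w\not\sim xz$. Hence $\B$ accepts
$xyz\otimes xz=(x\otimes x)(y\otimes z)(z\otimes\eps)$. In other words,
\[
 s\run{y\otimes z}t\qquad\text{for some $s\in P(x)$ and $t\in S(z)$.}
\]

\emph{Closing the loops.} Because $P(x)=P(xy)$, every state in $P(x)$ has a
predecessor on $y\otimes y$ in $P(x)$. Because $S(z)=S(yz)$, every state in $S(z)$
has a successor on $y\otimes\eps$ in $S(z)$. So there are maps
$f\colon P(x)\to P(x)$ and $g\colon S(z)\to S(z)$ with
\[
 f(r)\run{y\otimes y}r\qquad\text{and}\qquad r\run{y\otimes\eps}g(r)
\]
for all $r$ in their respective domains. Let $m=|Q|!$. Under either map, every
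orbit enters a cycle within $|Q|\le m$ steps, and the length of this cycle divides
$m$. Therefore $p=f^m(s)\in P(x)$ and $q=g^{2m-1}(t)\in S(z)$ satisfy $f^m(p)=p$
and $g^m(q)=q$. We obtain
\[
 I\run{x\otimes x}p\run{(y\otimes y)^m}p\run{(y\otimes y)^m}s
 \run{y\otimes z}t\run{(y\otimes\eps)^{2m-1}}q
 \run{(y\otimes\eps)^m}q\run{z\otimes\eps}F .
\]
Put $Y=y^{3m}$ and $Z=y^mz$, so that $|Z|\le|Y|$. The word
$Y\otimes Z=(y\otimes y)^m(y\otimes z)(y\otimes\eps)^{2m-1}$ leads from $p$ to
$q$. The words $Y\otimes Y$ and $Y\otimes\eps$ go three times around the loops at
$p$ and $q$, respectively. The word $Z\otimes\eps$ goes once around the loop at
$q$ and then to $F$. Thus \eqref{eq:pattern} holds for $x,Y,Z$.
\end{proof}

\begin{example}
Consider the two equivalence relations from the introduction. For equality of
lengths, $\B$ can stay in an initial state $p$ until it sees $\bot$, and then
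remain in a final state $q$. The pattern occurs with $x=z=\eps$ and $y$ any
letter. For equality of lengths modulo~$2$, $\B$ instead switches between these two
states on every letter containing $\bot$. A loop on $y\otimes\eps$ now forces
$|y|$ to be even, while acceptance of $xyz\otimes xz$ forces it to be odd. So the
pattern does not occur.
\end{example}

\section{Deciding monadic decomposability in any arity}\label{sec:general}

It remains to search for the pattern. One algorithm serves for both kinds of
input.

\begin{lemma}\label{lem:upper}
Monadic decomposability of regular relations is in $\NL$ for DFAs and in
$\PSPACE$ for NFAs.
\end{lemma}

\begin{proof}
Let $N$ be the length of the input. Put $\ell=\log N$ for a DFA and $\ell=N$ for
an NFA. By Lemmas~\ref{lem:index} and~\ref{lem:pattern}, $R$ fails to be monadic
decomposable iff some $\B_k$ contains the pattern \eqref{eq:pattern}.

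We can follow runs of $\B_k$ nondeterministically in space $O(\ell)$, without
writing $\B_k$ down. A state takes $O(\ell)$ bits. To take a step \eqref{eq:step},
guess a pointer to a transition of $\A$, and compute $T\cdot\bar c[k:=b]$ by
scanning the transitions of $\A$. Labels are compared one coordinate at a time, so
no $n$-tuple is stored. To confirm that a state is final, guess the required run
on $(\bot,\bot)^*$.

The algorithm guesses $k$, $p$ and $q$, and follows a run from an initial state to
$p$ on letters $(a,a)$ with $a\in\Sigma$. It then guesses $y\otimes z$ one letter
$(a,b)\in\Sigma\times\Sigma_\bot$ at a time, using one bit to ensure that $b$
remains $\bot$ once it has been $\bot$. Meanwhile it follows four runs:
\begin{center}
\begin{tabular}{l|cccc}
starts in & $p$ & $p$ & $q$ & $q$\\
reads & $(a,a)$ & $(a,b)$ & $(a,\bot)$ & $(b,\bot)$, or nothing if $b=\bot$\\
must end in & $p$ & $q$ & $q$ & a final state
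\end{tabular}
\end{center}
It accepts if all four runs end as required, which is possible exactly when the
pattern occurs. So non-decomposability is in nondeterministic space $O(\ell)$. The
lemma follows because $\NL$ is closed under complement and nondeterministic
polynomial space equals $\PSPACE$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Combine Lemmas~\ref{lem:lower} and~\ref{lem:upper}.
\end{proof}

\section{Concluding Remarks}

The exact complexity of monadic decomposability follows from pumping a single
run. The arguments of \cite{BHLLN19,BGLZ22} do more than Theorem~\ref{thm:main}
requires: they detect infinite cliques in an arbitrary regular relation, and our
argument does not reprove that result. We rely on a property of complements of
equivalence relations, namely that an infinite clique yields arbitrarily long
words related to \emph{all} shorter words. This property is what lets us choose
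the factorization first and the accepting run afterwards.

\smallskip\noindent
\textbf{Future work.} The criterion of finite index also governs monadic
decomposability over trees \cite{BGLZ22} and over infinite words
\cite{LS19,BG23}. In both settings the known optimal algorithms already use the
fact that the relation is the complement of an equivalence. It would be
interesting to see whether deleting a piece of one minimal representative shortens
those proofs too.

\end{document}
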